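# A SHORT PROOF OF MEI'S FORMULA FOR THE LIMITING BAYES RISK IN CHANGE-POINT DETECTION

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of Theorem 1 of Mei [*Ann. Statist.* **34** (2006) 1570–1576], which evaluates the limiting risk of the Bayes rules that approximate the modified Shiryayev–Roberts procedure. For one choice of prior the formula follows from monotone convergence, and a Lipschitz bound transfers it to the others. No regularity condition on the likelihood ratio is needed.

**1. Introduction.** A standard way to study a minimax change-point procedure is to exhibit it as a limit of Bayes rules. Pollak [3] did this for a randomized version of the procedure of Shiryayev [7] and Roberts [6], and deduced its asymptotic optimality. Yakir [10] claimed exact optimality, but Mei [2] found that the argument rested on a wrong value of the limiting Bayes risk, and supplied the right one. Polunchenko and Tartakovsky [5] later showed by example that Pollak's procedure need not be minimax. For recent work on the minimax problem, see Tajer [9].

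The difficulty in Mei's formula is that the prior and the stopping rule vary together. His proof takes one limit from [10], takes another from the argument for Lemma 13 of [3], and then identifies a size-biased conditional distribution of the starting point. For a *fixed* rule the limit is easily found by summing over the change time, as is done in [2, 4, 5], but these papers rely on [3] to handle the varying Bayes rules.

In this note we choose the prior so that every term of that sum is monotone, even though the rule varies. We then show that the choice of prior does not affect the answer. No limit theorem from [2, 3, 10] is used in the proof.

**2. Notation.** We follow [2]. Under $\mathbf P_k$, $1\le k\le\infty$, the observations $X_n$ are independent, with density $f_0$ for $n<k$ and density $f_1$ for $n\ge k$. Put $\Lambda_n=f_1(X_n)/f_0(X_n)\in[0,\infty]$, with the convention $0\cdot\infty=0$. For $0<A<\infty$, the modified Shiryayev–Roberts procedure is

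$$
N_A^*=\inf\{n\ge0:R_n^*\ge A\},\qquad R_n^*=(1+R_{n-1}^*)\Lambda_n, \tag{1}
$$

where $R_0^*\ge0$ is drawn from a distribution $\phi_0$, independently of the observations. As in [2], the means $\mathbf ER_0^*$ and $\mathbf E_\infty N_A^*$ are finite, and $\phi_0$ makes $N_A^*$ an equalizer rule:

$$
\mathbf E_k(N_A^*-k+1)^+=(\mathbf E_1N_A^*)\,\mathbf P_\infty(N_A^*\ge k-1),\qquad k\ge1. \tag{2}
$$

Nothing else about $\phi_0$ will be used. To recall where (2) comes from, suppose that the $\mathbf P_\infty$-distribution of $R_1^*$ given $R_0^*<A$ is again $\phi_0$. By induction, $R_{k-1}^*$ has distribution $\phi_0$ given $N_A^*\ge k-1$. On that event the procedure starts afresh at the change, which is (2).

**3. Theoretical results.** Let $0<p<1$, $q=1-p$ and $c>0$. In the extended Bayes problem $B(G,p,c)$, the statistician first observes $\pi_0\in[0,1]$, drawn from $G$. The change-point $\nu$ satisfies

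$$
\mathbf P(\nu=1\mid\pi_0)=\pi_0,\qquad \mathbf P(\nu=k\mid\pi_0)=(1-\pi_0)pq^{k-2},\quad k\ge2,
$$

and given $\pi_0$ and $\nu=k$ the observations follow $\mathbf P_k$. The risk of a stopping time $N$ is

$$
\mathcal R(N)=\mathbf P(N<\nu-1)+c\,\mathbf E(N-\nu+1)^+ .
$$

It is minimized by Shiryayev's rule [7],

$$
\begin{gathered}
M_{G,p,c}=\inf\{n\ge0:R_{q,n}^*\ge A\},\\
R_{q,0}^*=\frac{\pi_0q}{(1-\pi_0)p}-1,\qquad R_{q,n}^*=(1+R_{q,n-1}^*)\frac{\Lambda_n}{q}.
\end{gathered} \tag{3}
$$

The threshold depends only on $(p,c)$, so the rule is optimal for each fixed value of $\pi_0$.

Mei's theorem concerns a sequence of such problems, with $G=G_p$ and $c=c_p$, whose Bayes threshold is the number $A$ in (1) and along which

$$
p\to0,\qquad c\to c^*<\infty,\qquad \pi_0/p\to R_0^*+1\ \text{ in distribution}. \tag{4}
$$

The last convergence is understood in [2] to carry the means with it:

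$$
\mathbf E\pi_0/p\to\mathbf ER_0^*+1. \tag{5}
$$

Indeed, (5) is the case $N\equiv0$ of the formula for $\mathcal C(N)$ in Section 3 of [2]. We list it separately and show that it is necessary, so that no generality is lost by stating it.

THEOREM 1 (Mei). *Under* (4) *and* (5),

$$
\begin{aligned}
\lim_{p\to0}\frac{1-\mathcal R(M_{G,p,c})}{p}
&=[\mathbf ER_0^*+1+\mathbf E_\infty N_A^*]\\
&\quad-c^*[\mathbf E_1(R_0^*N_A^*)+(\mathbf E_1N_A^*)(1+\mathbf E_\infty N_A^*)].
\end{aligned} \tag{6}
$$

*Conversely,* (4) *and* (6) *imply* (5).

PROOF. We begin with a crude bound on the delay. Since $f_0$ and $f_1$ both integrate to one, $\delta=\mathbf P_1(\Lambda_1\ge1)>0$. The statistics in (1) and (3) are never below $-1$, and they gain at least $1$ whenever $\Lambda_n\ge1$. So $m=\lceil A\rceil+1$ such steps in a row force a stop. Cutting $X_k,X_{k+1},\ldots$ into blocks of length $m$, we get

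$$
\mathbf E_k(T-k+1)^+\le K:=m\delta^{-m} \tag{7}
$$

for every finite $k$ and every rule $T$ of the form (1) or (3), whatever its starting value.

*Step 1: a special prior.* Let $\hat G$ be the distribution of

$$
\hat\pi_0=\frac{p(1+R_0^*)}{1+pR_0^*},
$$

and let $\hat M$ be the corresponding rule (3). This choice gives $R_{q,0}^*=R_0^*$. Hence, as $p\downarrow0$, we have $R_{q,n}^*\downarrow R_n^*$ on every sample path, and

$$
\{\hat M>n\}=\Big\{\max_{j\le n}R_{q,j}^*<A\Big\}\ \uparrow\ \Big\{\max_{j\le n}R_j^*<A\Big\}=\{N_A^*>n\}.
$$

That is, $\hat M\uparrow N_A^*$. The weights $w_k=\mathbf P(\nu=k\mid\hat\pi_0)/p$ increase too:

$$
w_1=\frac{1+R_0^*}{1+pR_0^*}\uparrow 1+R_0^*,\qquad w_k=\frac{q^{k-1}}{1+pR_0^*}\uparrow1\quad(k\ge2).
$$

By monotone convergence,

$$
\begin{aligned}
\frac{\mathbf P(\hat M\ge\nu-1)}{p}&=\sum_{k\ge1}\mathbf E_k[w_k\mathbb 1(\hat M\ge k-1)]\ \uparrow\ \mathbf ER_0^*+\sum_{k\ge1}\mathbf P_k(N_A^*\ge k-1),\\
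\frac{\mathbf E(\hat M-\nu+1)^+}{p}&=\sum_{k\ge1}\mathbf E_k[w_k(\hat M-k+1)^+]\ \uparrow\ \mathbf E_1(R_0^*N_A^*)+\sum_{k\ge1}\mathbf E_k(N_A^*-k+1)^+.
\end{aligned}
$$

Since $\mathbf P_k$ and $\mathbf P_\infty$ agree before time $k$, the first limiting series equals $1+\mathbf E_\infty N_A^*$. By (2), the second equals $(\mathbf E_1N_A^*)(1+\mathbf E_\infty N_A^*)$. Both limits are finite, the second by (7). Subtracting $c$ times the second line from the first proves (6) for $G=\hat G$.

*Step 2: any other prior.* Let $M_y$ be the rule (3) computed from $\pi_0=y$. When in fact $\pi_0=x$, its risk is $xa_y+(1-x)b_y$, where $a_y$ and $b_y$ are its risks given $\nu=1$ and given $\nu\ge2$. These do not depend on $x$, and (7) gives $0\le a_y\le cK$ and $0\le b_y\le1+cK$.

Let $u(x)$ be $x$ plus the Bayes risk at $\pi_0=x$. Because $M_x$ is optimal,

$$
u(x)=\min_{0\le y\le1}\{x(1+a_y)+(1-x)b_y\},
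$$

so $u$ is Lipschitz with constant $1+cK$. Also $u(x)=1$ for $x\ge p(1+A)$, since then $M_x=0$ and its risk is $1-x$. Therefore, under any coupling of $\pi_0$ and $\hat\pi_0$,

$$
\frac{|\mathbf Eu(\pi_0)-\mathbf Eu(\hat\pi_0)|}{p}\le(1+cK)\,\mathbf E\min\Big\{\Big|\frac{\pi_0}{p}-\frac{\hat\pi_0}{p}\Big|,\ 1+A\Big\}. \tag{8}
$$

Both $\pi_0/p$ and $\hat\pi_0/p$ converge in distribution to $R_0^*+1$. Realize them as quantile transforms of a single uniform variable. Their difference then tends to $0$ almost surely, so the right side of (8) tends to $0$ by bounded convergence. By the definition of $u$, this says that

$$
\frac{1-\mathcal R(M_{G,p,c})}{p}=\frac{1-\mathcal R(M_{\hat G,p,c})}{p}+\frac{\mathbf E\pi_0}{p}-\frac{\mathbf E\hat\pi_0}{p}+o(1),
$$

each risk being taken in its own Bayes problem. Since $\mathbf E\hat\pi_0/p=\mathbf Ew_1\to\mathbf ER_0^*+1$, Step 1 shows that (6) is equivalent to (5). □

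Two devices in the proof are classical. The blocking argument for (7) is Stein's [8], and the description of a Bayes risk as a minimum of affine functions of the prior goes back at least to [1]. What we add is the prior $\hat G$, used together with monotonicity, and the comparison (8). The term $\mathbf E_1(R_0^*N_A^*)$, which Mei found to be missing in [10], appears because $w_1$ tends to $1+R_0^*$ while the other weights tend to $1$. Atoms of $\Lambda_1$ or $\phi_0$ cause no trouble, because $R_{q,n}^*$ approaches $R_n^*$ from above and both rules stop on a tie.

Condition (5) is not a consequence of (4) alone. If $\hat\pi_0$ is replaced by $1$ with probability $p$, then (4) still holds but the limit in (6) increases by $1$. It is automatic, however, for priors of the quasi-stationary kind. Suppose that $\pi_0<1$ and that $R_{q,0}^*$, either unconditionally or given $\nu>1$, is distributed as the result of one pre-change step of (3) from a point below $A$. For $q\ge1/2$, the variable $Y=(1+R_{q,0}^*)/q$ is then, in the same sense, stochastically at most $W=2+4(1+A)\Lambda_1$ under $\mathbf P_\infty$. Since $\pi_0/p=(1-\pi_0)Y$,

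$$
\mathbf E(\pi_0/p;\ \pi_0/p>t)\le\mathbf E(Y;\ Y>t,\ \nu>1)\le\mathbf E_\infty(W;\ W>t).
$$

As $\mathbf E_\infty\Lambda_1\le1$, the variables $\pi_0/p$ are uniformly integrable, and (4) implies (5).

**4. Numerical examples.** This section is only a check and is not needed for the proof. Mei tested (6) by simulating its consequence

$$
\mathbf E_1N_A^*+p_0\,\mathbf E_1(R_0^*N_A^*)=(1-p_0)(1+\mu_0), \tag{9}
$$

where $p_0=\mathbf P(R_0^*\ge A)$ and $\mu_0=\mathbf E(R_0^*\mid R_0^*<A)$. In his example, (9) can be verified exactly.

Take $f_0(x)=e^{-x}$ and $f_1(x)=2e^{-2x}$ for $x>0$, and let $0<A<2$. Put $\lambda=\frac12\log(1+A)$ and $a=A/(1+A)$. On $[0,A)$ the distribution $\phi_0$ has constant density $\lambda/A$, so $p_0=1-\lambda$ and $\mu_0=A/2$.

Let $d(r)=\mathbf E_1(N_A^*\mid R_0^*=r)$ for $0\le r<A$. Under $\mathbf P_1$, the ratio $\Lambda_1$ has density $z/2$ on $[0,2]$. Conditioning on the first observation, as in [5], gives

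$$
d(r)=1+\frac{D}{(1+r)^2},\qquad D=\frac12\int_0^Ax\,d(x)\,dx=\frac{A^2}{2(a+2-2\lambda)}.
$$

Consequently,

$$
\mathbf E_1N_A^*=\lambda\Big(1+\frac{aD}{A}\Big),\qquad \mathbf E_1(R_0^*N_A^*)=\frac{2\lambda D}{A}, \tag{10}
$$

and both sides of (9) equal $\lambda(1+A/2)$. Table 1 shows that Mei's estimates all lie within two standard errors of the exact values.

TABLE 1
*Exact and simulated values of* $\mathbf E_1N_A^*$

| $A$ | Formula (10) | Monte Carlo, from [2] |
|---|---|---|
| 1.5 | 0.5806 | $0.5799\pm0.0007$ |
| 1.6 | 0.6195 | $0.6194\pm0.0008$ |
| 1.7 | 0.6590 | $0.6589\pm0.0008$ |
| 1.8 | 0.6994 | $0.6993\pm0.0008$ |
| 1.9 | 0.7407 | $0.7417\pm0.0008$ |
| 1.98 | 0.7743 | $0.7739\pm0.0009$ |
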